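\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathrm e}

\begin{document}
\title{Edges versus minimum degree in the Erd\H os matching problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a $k$-graph on $n\ge k(s+1)$ vertices with matching number at most $s$. The two classical examples are the clique on $k(s+1)-1$ vertices and the family of all $k$-sets meeting a fixed $s$-set. For every sufficiently large $k$, every $n\ge n_0(k)$ and every $s$, we prove that the number of edges and the minimum vertex degree of $H$ are bounded simultaneously by one convex combination of their values for these two examples. For these $k$ and $n$, this contains both the Erd\H os Matching Conjecture and the exact vertex degree threshold for matchings of every size, and it gives the optimal linear trade-off between them. For instance, when $k\mid n$, a perfect matching exists once the minimum degree exceeds $\ee-1+o_k(1)$ times the average degree of the complement. We also obtain linear stability for the Erd\H os matching problem with the optimal constant. The main tool is a sharp inequality between the two tails of a sum of i.i.d.\ nonnegative random variables.
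\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $H$ consists of a vertex set $V(H)$ and a family of $k$-subsets of $V(H)$, called edges. We write $e(H)$ for the number of edges, $\delta(H)$ for the minimum vertex degree, and $\nu(H)$ for the largest number of pairwise disjoint edges.

Let $n\ge k(s+1)$. The \emph{clique} $D^k_{n,s}$ is the $n$-vertex $k$-graph formed by all $k$-subsets of a fixed set of size $k(s+1)-1$. The \emph{cover} $H^k_{n,s}$ is formed by all $k$-sets meeting a fixed set of size $s$. Both have matching number $s$. The clique has minimum degree zero, while $\delta(H^k_{n,s})=\binom{n-1}{k-1}-\binom{n-s-1}{k-1}$.

\begin{conj}[Erd\H os \cite{E65}]\label{emc}
If $H$ is a $k$-graph on $n\ge k(s+1)$ vertices and $\nu(H)\le s$, then $e(H)\le\max\{e(D^k_{n,s}),e(H^k_{n,s})\}$.
\end{conj}

For small $s$ the cover maximizes both the number of edges and the minimum degree.

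\begin{thm}[Bollob\'as, Daykin and Erd\H os \cite{BDE}]\label{bde}
For each $k$ there is $C$ such that every $k$-graph $H$ on $n\ge C(s+1)$ vertices with $\nu(H)\le s$ satisfies $e(H)\le e(H^k_{n,s})$ and $\delta(H)\le\delta(H^k_{n,s})$.
\end{thm}

Frankl \cite{F17} proved Conjecture \ref{emc} for $k=3$, and Guo, Lu and Mao \cite{GLM} proved a stability version for $k=3$ and large $n$. For general $k$, Alon et al.\ \cite{AFHRRS} connected the edge problem and the degree problem with tail inequalities. In 2026 the conjectures of Feige and Samuels on such inequalities were proved \cite{Fu,L1}. This determined the degree thresholds for perfect matchings (see \cite{HLWY} for an account). It also led Cao, Liu and Zhang \cite{CLZ} to Conjecture \ref{emc} for $n\ge(k+1)s$ and $s\ge s_0(k)$. Chi, Sun and Wang \cite{CSW} then proved the i.i.d.\ tail conjecture of \L uczak, Mieczkowska and \v Sileikis \cite{LMS}. They deduced Conjecture \ref{emc} for all $s\ge s_0(k)$, together with stability. Iarovikova et al.\ \cite{I} and Ling \cite{L2} have now proved it whenever $n$ exceeds an absolute constant.

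These results treat edges and degrees separately. For nearly perfect matchings the two problems have different extremal examples. For instance, when $k$ is large, neither threshold applies to a $k$-graph with edge density $0.9$ and minimum degree density $0.2$. For Hamilton cycles in graphs, Erd\H os \cite{E62} combined the two kinds of hypotheses. Our main result does so for hypergraph matchings.

\begin{thm}\label{main}
There is $k_0$ such that for each $k\ge k_0$ there is $n_0$ with the following property. Let $H$ be a $k$-graph on $n\ge\max\{n_0,k(s+1)\}$ vertices, where $s\ge1$. If $\nu(H)\le s$, then for some $\theta\in[0,1]$,
\begin{equation}\label{goal}
e(H)\le(1-\theta)\,e(D^k_{n,s})+\theta\, e(H^k_{n,s})\qquad\text{and}\qquad\delta(H)\le\theta\,\delta(H^k_{n,s}).
\end{equation}
\end{thm}

Equivalently, every nonnegative linear combination of $e(H)$ and $\delta(H)$ is maximized by the clique or the cover. Put
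\[
c_k:=\frac{1-(1-1/k)^{k-1}}{(1-1/k)^k}.
\]
Then $c_k\to\ee-1$, and $c_k>\ee-1$ for $k\ge4$ because $(1-1/k)^{-k}>\ee(1+\frac1{2k})$. Taking $s=n/k-1$ in Theorem \ref{main} gives the following, in which $c_k$ is best possible.

\begin{cor}
Let $k\ge k_0$ and $\varepsilon>0$, and let $n$ be a sufficiently large multiple of $k$. If the minimum degree of an $n$-vertex $k$-graph exceeds $c_k+\varepsilon$ times the average degree of its complement, then it has a perfect matching.
\end{cor}

Our second result is a stability theorem valid at every edge density. Place the $s$-set of the cover inside the clique, and let $A:=|D^k_{n,s}\setminus H^k_{n,s}|$ and $B:=|H^k_{n,s}\setminus D^k_{n,s}|$.

\begin{thm}\label{stab}
Let $k\ge k_0$ and $\varepsilon>0$, and let $n\ge k(s+1)$ be sufficiently large. For every $n$-vertex $k$-graph $H$ with $\nu(H)\le s$ there are $\theta\in[0,1]$ and a copy $D$ of $D^k_{n,s}$ such that
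\[
|D\setminus H|\ge\theta A-\varepsilon n^k\qquad\text{and}\qquad|H\setminus D|\le\theta B+\varepsilon n^k.
\]
\end{thm}

In particular, if $A-B=\Omega(n^k)$, then $|H\triangle D|\le\frac{A+B}{A-B}\,(e(D)-e(H))+o(n^k)$. The cover shows that this constant is optimal.

Both theorems rest on the next inequality. Let $Y^*$ take the value $k$ with probability $1/k$, and the value $0$ otherwise.

\begin{thm}\label{tail}
Let $k\ge k_0$, and let $Y_1,\dots,Y_k$ be independent copies of a random variable $Y\ge0$ with $\E Y\le1$. Then
\[
\PP(Y_1+\dots+Y_{k-1}\ge k)\le c_k\,\PP(Y_1+\dots+Y_k<k).
\]
If the two sides are equal and positive, then $Y$ has the law of $Y^*$.
\end{thm}

We do not compute $k_0$, and we do not settle the finitely many open cases of Conjecture \ref{emc}. We expect Theorem \ref{tail} to hold for every $k\ge2$.

The use of fractional covers follows \cite{AFHRRS,CLZ}. Chi, Sun and Wang \cite{CSW} compare a weighted sum of the tails of all shorter sums with the failure probability of the full sum. Theorem \ref{tail} yields a sharp comparison for each shorter sum separately (Lemma \ref{short}). Infinitely divisible limits were used in this context in \cite{I}.

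The paper is organized as follows. Section 2 proves Theorem \ref{tail}. Section 3 proves \eqref{goal} for $k$-graphs close to the cover or the clique. Section 4 associates a random variable with a general sequence of $k$-graphs. Section 5 completes the proofs of Theorems \ref{main} and \ref{stab}.

\section{The tail inequality}

\subsection{A bound from tangent lines}

Let $X_1,X_2,\dots$ be independent, with $\E X_i=0$ and $X_i\ge-b$, where $b>0$. Put
\[
S_j=X_1+\dots+X_j,\qquad F_j(t)=\PP(S_j<t),\qquad L_j(t)=\E(t-S_j)_+ .
\]
The function $L_j$ is convex with left derivative $F_j$. By Jensen's inequality, $L_j(t)\ge L_{j-1}(t)\ge t_+$. Let
\[
R_j(t)=L_j(t)/F_j(t)=t-\E[S_j\mid S_j<t],
\]
with $R_j(t)=0$ if $F_j(t)=0$. The function $R_j(t)-t$ is nonnegative, nonincreasing and left-continuous. Hence $\bar R_j(t):=\max_{u\le t}R_j(u)$ exists, and it is nondecreasing and $1$-Lipschitz.

For $r>0$ let $\tau_j(r)$ be the least $t$ with $R_j(t)\ge r$. At $\tau=\tau_j(r)$ we have $R_j(\tau)=r$ and $\tau\le r$. The tangent there gives
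\begin{equation}\label{tangent}
L_j(u)\ge L_j(\tau)\Big(1-\frac{\tau-u}{r}\Big)_+\qquad\text{for all }u.
\end{equation}

The next lemma is a variant of bounds of Han and Nie \cite{HN} and of Chi, Sun and Wang \cite{CSW}. We include a proof.

\begin{lm}\label{basic}
If $r>b$ and $\tau_j(r)\le t\le r$, then $L_j(t)\ge r(1-b/r)^{(r-t)/b}$.
\end{lm}

\begin{proof}
For $j=0$ we have $\tau_0(r)=r=L_0(r)$. Let $j\ge1$ and $\tau=\tau_{j-1}(r)$. Since $(L_j-rF_j)(t)=\E(L_{j-1}-rF_{j-1})(t-X_j)$, we have $\tau_j(r)\ge\tau-b$. For $t\ge\tau$, use $L_j\ge L_{j-1}$ and induction. For $t=\tau-a$ with $0<a\le b$, use in addition \eqref{tangent} and $1-a/r\ge(1-b/r)^{a/b}$.
\end{proof}

In particular, for $b=1$,
\begin{equation}\label{Rbound}
\bar R_j(0)\le\max\{2,\,4L_j(0)\}.
\end{equation}

\begin{lm}\label{poisson}
Let $Z$ be integrable and infinitely divisible, with L\'evy measure $\Lambda$ on $(0,\infty)$. If $\E Z\le0$ and $\PP(Z<0)\le1/\ee=\E Z_-$, then $Z+1$ is Poisson with mean $1$.
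\end{lm}

\begin{proof}
Write $F(t)=\PP(Z<t)$ and $L(t)=\E(t-Z)_+$. Every integrable infinitely divisible law without negative jumps satisfies
\begin{equation}\label{limitineq}
L(t)\big(1+\ln F(t)\big)\ge(t-\E Z)F(t)\qquad\text{whenever }F(t)>0.
\end{equation}
Indeed, $Z-\E Z$ is a limit, in law and in first absolute moment, of centered compound Poisson variables with positive jumps. Each of these is a sum of $N$ independent centered variables bounded below by $-O(1/N)$. So Lemma \ref{basic} with $r=R_j(t)$ and $b\to0$ gives \eqref{limitineq} at continuity points of $F$. Left-continuity gives it everywhere.

For our $Z$, taking $t=0$ yields $\E Z=0$ and $F(0)=L(0)=1/\ee$. Fix a compact set $K\subset(0,\infty)$, and multiply the rate of jumps in $K$ by $1+\varepsilon$, without compensating the drift. At $t=0$, the difference of the two sides of \eqref{limitineq} is a nonnegative differentiable function of $\varepsilon\in(-1,1)$ that vanishes at $0$. Its derivative there is $\int_K(F(-v)-(1-v)/\ee)\,\Lambda(dv)$, which must be zero. Hence $F(-v)=(1-v)/\ee$ for $\Lambda$-almost every $v$.

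Such a $v$ is at most $1$. If $v<1$, then \eqref{limitineq} at $-v$ gives $L(-v)\ln\frac1{1-v}\le vF(-v)$, so $L(-v)<F(-v)$. But convexity gives $L(-v)\ge L(0)-vF(0)=F(-v)$. Thus $\Lambda$ is concentrated at $1$.

A centered Gaussian cannot have $F(0)=1/\ee$, so $\Lambda\ne0$ and $F(-1)=0$. Therefore $Z$ has no Gaussian part and is a centered Poisson variable. Finally, $Z\ge-1$ and $L(0)=F(0)$ show that its least value is $-1$.
\end{proof}

\subsection{An improvement for identically distributed summands}

For $r>1$ put $\lambda=\lambda(r):=r-1/r$ and
\[
\Phi(t,r):=\begin{cases}\lambda\ee^{t/\lambda-1},&t\le\lambda,\\ t,&t\ge\lambda.\end{cases}
\]
This function is continuously differentiable and nondecreasing in $r$. In $t$ it is both convex and log-concave. Subscripts on $\Phi$ denote partial derivatives. For $0<a\le1$ and $r\le\sigma\le r+a$ define
\[
G(t,r,a,\sigma):=\Phi(t+a,\sigma)-\Phi(t,r)-a\Phi_t(t,r)-r\Phi_r(t,r)\frac{\sigma-r}{\sigma-a}.
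\]

\begin{lm}\label{point}
If $\sigma=r$ or $(1-a/\sigma)\Phi(t+a,\sigma)\le\Phi(t,r)$, then $G(t,r,a,\sigma)\ge0$.
\end{lm}

\begin{proof}
If $\sigma=r$ or $t\ge\lambda$, the last term of $G$ vanishes, and convexity and monotonicity suffice. Otherwise put
\[
\gamma=1/r,\quad\eta=\sigma-r,\quad\kappa=1-t/\lambda>0,\quad Q=\ee^{\kappa}\Phi(t+a,\sigma)-\lambda-a\ge0 .
\]
The hypothesis reads
\begin{equation}\label{hyp}
(\sigma-a)(a+Q)\le\lambda a,
\end{equation}
and we must show that $Q\ge\kappa(r+\gamma)\eta/(\sigma-a)$.

\emph{Case 1: $u:=\kappa\lambda/a\le1$.} By \eqref{hyp},
\[
\frac{\eta}{\sigma-a}=1-\frac{r-a}{\sigma-a}\le\frac{a-\gamma}{\lambda}-\frac{(r-a)Q}{\lambda a}\le\frac{a-rQ/a}{r+1}.
\]
So it suffices to show that $Q(1+\kappa r/a)\ge\kappa a$. Since $\Phi(t+a,\sigma)\ge t+a$,
\[
Q\ge a\sum_{i\ge1}\kappa^i\Big(\frac1{i!}-\frac{ui}{(i+1)!}\Big)\ge\kappa a(1-u/2).
\]
Now use $\kappa r/a\ge u$ and $(1-u/2)(1+u)\ge1$.

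\emph{Case 2: $\kappa\lambda>a$.} Put $h=a-\eta$, so that $\sigma-a=r-h$. By \eqref{hyp}, we have $\gamma\le h\le 1$ and $Q\le(h-\gamma)/(\sigma-1)$. Let $\lambda'=\lambda(\sigma)$ and $\eta'=\lambda'-\lambda=\eta(1+\frac1{r\sigma})$. Then
\[
h':=a-\eta'\ge1-(1+\gamma^2)(1-h)\ge0.
\]
Since $t+a<\lambda'$,
\[
Q=\lambda'\ee^{(h'+\kappa\eta')/\lambda'}-\lambda-a\ge\kappa\eta'+\frac{h'^2}{2\lambda'}.
\]
It therefore suffices to show that $h'^2/(2\lambda')$ is at least
\[
Q\Big(1-\frac{\eta'(\sigma-a)}{\eta(r+\gamma)}\Big)=Q\,\frac{h+a/(r\sigma)}{r+\gamma}.
\]
As $\lambda'/(\sigma-1)\le1+\gamma$, this follows from
\begin{equation}\label{poly}
(r+\gamma)h'^2\ge2(1+\gamma)(h+\gamma^2)(h-\gamma).
\end{equation}
We have $\frac1{1+\gamma^2}+\frac1{1-\gamma}\ge2+\gamma+\gamma^3\ge2(1+\gamma^2)$. So the AM--GM inequality gives
\[
\frac{(h+\gamma^2)(h-\gamma)}{(1+\gamma^2)(1-\gamma)}=\Big(1-\frac{1-h}{1+\gamma^2}\Big)\Big(1-\frac{1-h}{1-\gamma}\Big)\le h'^2 .
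\]
Thus \eqref{poly} follows from $2\gamma(1-\gamma^2)\le1$.
\end{proof}

\begin{lm}\label{improved}
Fix $W>0$ and $0<\varepsilon<1$, and let $k$ be sufficiently large. Let $X_1,\dots,X_k$ be independent copies of a centered variable $X\ge-1$ with $L_k(0)\le W$. Then $L_j(t)\ge\Phi(t,r)-\varepsilon$ whenever $j\le k$, $r>1$ and $t\ge\tau_j(r)$.
\end{lm}

\begin{proof}
We prove the bound by induction on $j$, with error $\varepsilon_j=\frac\varepsilon2(1+j/k)$. The case $j=0$ is clear. All implicit constants depend only on $W$ and $\varepsilon$.

Suppose that the bound first fails at $j$, for the pair $(t,r)$. Then $\Phi(t,r)-t_+>\varepsilon/2$. By \eqref{Rbound}, $r\le C+t_+$ with $C=\max\{2,4W\}$. The difference $\Phi(t,r)-t_+$ is at most $\lambda/\ee$. It is also at most $C^2/(2t)$ for $t>0$, and at most $C\ee^{t/C}$ for $t<0$. Hence $|t|\le T$ and $1+\varepsilon/2\le r\le T$ for a constant $T$. Put $\alpha=1/T$. The Marcinkiewicz--Zygmund inequality gives $\E(\sum_i X_i^2)^{1/2}=O(\E|S_k|)=O(1)$, so
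\[
\PP(X<-\alpha)=O(1/k).
\]

We drop the subscript $j-1$ from $L,F,R,\bar R$ and $\tau$. If $1<r'\le T$ and $\tau(r')\le t+\alpha$, then
\begin{equation}\label{line}
L(u)\ge\Phi(t,r')+(u-t)\Phi_t(t,r')-\varepsilon_{j-1}\qquad\text{for all }u.
\end{equation}
For $u\ge\tau(r')$ this follows from induction and convexity. For smaller $u$ use \eqref{tangent}. The line there vanishes at $\tau(r')-r'$. This is at most $\min\{t-\lambda(r'),0\}$, which is where the tangent to $\Phi(\cdot,r')$ at $t$ vanishes.

Let $r_0=\max\{1,\bar R(t+\alpha)\}$. By \eqref{line} and $L_j\ge L$, we have $r_0<r$. Put $\sigma_a=\bar R(t+a)$, write $a=-X$, and let $\mathcal E$ be the event that $a>\alpha$ and $\sigma_a>r_0$. At $t'=\tau_j(r)\le t$,
\[
(r-r_0)F_j(t')=\E\big[(R(t'+a)-r_0)F(t'+a)\big].
\]
The integrand can be positive only on $\mathcal E$. The tangent to $L$ at $t'+a$ gives
\[
F(t'+a)(R(t'+a)-a)\le L(t')\le L_j(t')=rF_j(t').
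\]
Since $R(t'+a)\le\sigma_a$ and $r_0\ge a$, we obtain
\[
r-r_0\le r\,\E\Big[\frac{\sigma_a-r_0}{\sigma_a-a};\mathcal E\Big]=O(1/k).
\]
In particular $r_0\ge1+\varepsilon/4$. Taylor's formula now gives
\[
\Phi(t,r)\le\Phi(t,r_0)+r_0\Phi_r(t,r_0)\,\E\Big[\frac{\sigma_a-r_0}{\sigma_a-a};\mathcal E\Big]+O(k^{-2}).
\]
In $L_j(t)=\E L(t+a)$, use $L(t+a)\ge\Phi(t+a,\sigma_a)-\varepsilon_{j-1}$ on $\mathcal E$, and use \eqref{line} with $r'=r_0$ elsewhere. Since $\E a=0$, this yields
\begin{equation}\label{step}
L_j(t)\ge\Phi(t,r)-\varepsilon_{j-1}+\E\big[G(t,r_0,a,\sigma_a);\mathcal E\big]-O(k^{-2}).
\end{equation}

On $\mathcal E$ we have $\tau(\sigma_a)=t+a'$ for some $a'\in[0,a]$. By \eqref{tangent}, induction and the assumed failure,
\[
(1-a'/\sigma_a)\Phi(t+a',\sigma_a)\le L(t)+\varepsilon_{j-1}<\Phi(t,r).
\]
The left side is log-concave in $a'$, so it is also less than $\Phi(t,r)$ at $a'=0$ or at $a'=a$. Thus either $\sigma_a<r=r_0+O(1/k)$, or $(1-a/\sigma_a)\Phi(t+a,\sigma_a)\le\Phi(t,r_0)+O(1/k)$. The parameters lie in a fixed compact set. So Lemma \ref{point} gives $G\ge-o(1)$ uniformly on $\mathcal E$. The last two terms of \eqref{step} therefore sum to at least $-o(1/k)$, a contradiction.
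\end{proof}

We also need one elementary estimate.

\begin{lm}\label{num}
Let $\zeta(r)=\ee\,\Phi(1,r)/r$ and $f(v)=(\ee/v-1)/\sqrt{(\ee-1)(v-1)}$. Then $1<\zeta(r)\le\ee$ and $f(\zeta(r))<r-1$ for all $r>1$.
\end{lm}

\begin{proof}
We have $\Phi(1,r)\le r$, and $f$ is decreasing and convex on $(1,\ee]$. For $r<\ee-1$ use $\zeta(r)\ge\ee/r$. For $r\ge1.7$ we have $\zeta(r)=(1-r^{-2})\ee^{r/(r^2-1)}$. This is convex, since $(\ln\zeta)''$ has the sign of $r^3(r^2-3r+3)+4r^2-1>0$.

On each interval below we replace $\zeta$ by the indicated tangent $\ell$. The function $f(\ell(r))-r+1$ is convex, so it suffices to check the endpoints.
\[
\begin{array}{c|c|c|c}
\text{interval}&\text{tangent at}&\ell\text{ at the endpoints}&f(\ell)\text{ at the endpoints}\\\hline
{[1.7,1.9]}&1.8&>1.598,\ >1.490&<0.692,\ <0.899\\
{[1.9,2.4]}&2&>1.490,\ >1.330&<0.899,\ <1.387\\
{[2.4,5]}&3&>1.330,\ >1.104&<1.387,\ <3.460
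\end{array}
\]
For $r\ge5$ we have $\zeta(r)\ge1+r^{-1}-r^{-2}\ge1+0.8/r$, so $f(\zeta(r))\le\sqrt{2.15r}<r-1$.
\end{proof}

\subsection{Proof of Theorem \ref{tail}}

Write $x$ and $y$ for the two probabilities in the theorem. Suppose that for arbitrarily large $k$ some law other than that of $Y^*$ has $x\ge c_ky$ and $x>0$. Adding the constant $1-\E Y$ preserves these properties, so assume that $\E Y=1$. Put $X=Y-1$. Then
\[
x=\PP(S_{k-1}\ge1),\qquad y=\PP(S_k<0)>0,\qquad z:=1-x\ge y.
\]
In particular $y\le1/(1+c_k)<1/\ee$. Let $w=L_k(0)$ and $R=w/y$. If $S_{k-1}\ge1$, then $S_k\ge Y_k$. Hence $w=\E(S_k)_+\ge x$, and so $R>\ee-1$. By Lemma \ref{basic},
\begin{equation}\label{ylow}
y\ge(1-1/R)^R>0.2 .
\end{equation}
We let $k\to\infty$, passing to subsequences freely.

\medskip
\textbf{Case 1: $R$ is bounded.} Replace $w,y,z$ and $r:=R_{k-1}(1)$ by their limits. Then $1-z\ge(\ee-1)y>0$ and $r\ge1/z>1$. Lemma \ref{improved} gives $\ee w\ge\lambda(w/y)$, that is, $y^2\ge w^2(1-\ee y)$. It also gives $\ee z\ge\zeta(r)>1$. The tangent to $L_{k-1}$ at $1$ gives $w\ge z(r-1)$. Since $y\le(1-z)/(\ee-1)$, we get
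\[
(1-z)^2\ge(\ee-1)(\ee z-1)z^2(r-1)^2 .
\]
Thus $r-1\le f(\ee z)\le f(\zeta(r))$, contradicting Lemma \ref{num}.

\medskip
\textbf{Case 2: $R\to\infty$.} By \eqref{ylow}, $w/R=y\to1/\ee$. Since $\E|S_k|=2w$, we may assume that $S_k/R$ converges in law to some $Z$. This limit is integrable and infinitely divisible. It has no negative jumps, since $X/R\ge-1/R$. By \eqref{Rbound}, $L_k(t)\le w\ee^{t/(4w)}$ for $t\le0$. So the negative parts of $S_k/R$ are uniformly integrable. Hence $Z$ satisfies the hypotheses of Lemma \ref{poisson}, and $Z+1$ is Poisson with mean $1$.

Let $\pi=\PP(X>0.9R)$. Let $X'$ and $X''$ have the law of $X$ conditioned on $X\le0.9R$ and on $X>0.9R$, respectively. Put
\[
a=-\E X'\le1,\qquad b=\E X'',\qquad V=k\operatorname{Var}X'.
\]
Convergence of the row sums implies convergence of the jump measures, truncated means and truncated variances \cite[Chapter 15]{Kal}. Therefore $k\pi\to1$, $ka/R\to1$ and $V=o(R^2)$. Since $\pi=a/(a+b)$, also $b/R\to1$.

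With all variables independent, let
\[
J=X_1'+\dots+X'_{k-2}+X''-1,\quad T=\sum_{i\le k-2}(X_i'+a),\quad\xi=\PP(X_1'+\dots+X_k'\ge0).
\]
Counting samples with no large value, or with exactly one, gives
\[
y\ge(1-\pi)^k(1-\xi),\qquad z\ge(1-\pi)^{k-1}(1-\xi)+(1/\ee+o(1))\,\PP(J<0).
\]
The convex function $(1-\pi)^{k-1}+c_k(1-\pi)^k$ has value $1$ and derivative $-(1+o(1))k$ at $\pi=1/k$. Also $1-k\pi=(\E J+1-a)/(a+b)$. Hence
\begin{equation}\label{local}
0\ge z+c_ky-1\ge(1+o(1))\frac{\E J+1-a}{R}+\Big(\frac1\ee+o(1)\Big)\PP(J<0)-2\xi .
\end{equation}

By Bennett's inequality, a sum of independent centered variables bounded above by $M$, with total variance at most $V$, is at least $u$ with probability at most $(\ee V/(Mu))^{u/M}$. Taking $M=0.9R+1$ and $u=ka$ gives $\xi=o(V/R^2)$. Applying it to $-T$ with $M=0.03R$ gives $\E(-T-0.09R)_+=o(V/R)$. Since $J\ge T-0.11R$, it follows that
\[
\E J_-\le0.2R\,\PP(J<0)+o(V/R).
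\]
As $5/\ee-1>1/2$, inequality \eqref{local} now gives $1-a+\E|J|\le o(V/R)$. On the other hand, Jensen's and H\"older's inequalities give
\[
2\E|J|\ge\E|J-\E J|\ge\E|T|\ge\frac{\E T^2}{(3\E T^2+R^2)^{1/2}}\ge\frac V{2R},
\]
where we used $\E T^4\le3(\E T^2)^2+R^2\E T^2$. So for large $k$ we have $V=0$, $a=1$ and $J=0$. This means that $X'=-1$ and $X''=k-1$. Thus $Y$ has the law of $Y^*$, a contradiction.\qed

\medskip
For $0\le j\le k$ write $x_j=\PP(Y_1+\dots+Y_{k-j}\ge k)$. For $Y^*$ this equals $x_j^*=1-(1-1/k)^{k-j}$.

\begin{lm}\label{short}
In the setting of Theorem \ref{tail}, let $\theta=x_1/x_1^*$. Then $\theta\le1$, with equality only for the law of $Y^*$. Moreover, $1-x_0\ge\theta(1-x_0^*)$, and $x_j\le\theta x_j^*$ for $j\ge1$.
\end{lm}

\begin{proof}
The bound on $x_0$ is Theorem \ref{tail}. By the Loomis--Whitney inequality for product measures \cite{Fin}, $\PP(Y_1+\dots+Y_i<k)^{1/i}$ is nonincreasing in $i$. For $Y^*$ it is constant. So $x_1\ge x_1^*$ implies $x_0\ge x_0^*$, and then Theorem \ref{tail} identifies the law. For $j\ge1$ we get $x_j\le1-(1-x_1)^{(k-j)/(k-1)}$. The right side is convex in $x_1$, vanishes at $0$, and equals $x_j^*$ at $x_1^*$.
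\end{proof}

\section{Close case}

From now on $k$ is fixed and large. We consider sequences of $n$-vertex $k$-graphs $H$ with $n\to\infty$ such that
\begin{equation}\label{seq}
\nu(H)\le s\le\frac nk-1,\quad\frac{ks}n\to p\in(0,1],\quad\frac{e(H)}{\binom nk}\to\rho,\quad\frac{\delta(H)}{\binom{n-1}{k-1}}\to\delta .
\end{equation}
For the cover the last two limits are $\rho^*=1-(1-p/k)^k$ and $\delta^*=1-(1-p/k)^{k-1}$. The clique has limiting density $p^k$. We use two known results.

\begin{thm}[Daykin and H\"aggkvist \cite{DH}]\label{dh}
A $k$-graph on $kt$ vertices with minimum degree at least $(1-1/k)\binom{kt-1}{k-1}$ has a perfect matching. So does a $k$-partite $k$-graph with parts of size $t$ and minimum degree at least $(1-1/k)t^{k-1}$.
\end{thm}

\begin{thm}[Huang, Loh and Sudakov \cite{HLS}]\label{hls}
If $m\ge\ell t$, then any $t$ families of $\ell$-subsets of an $m$-set, each of size greater than $(t-1)\binom{m-1}{\ell-1}$, have pairwise disjoint representatives.
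\end{thm}

\begin{lm}\label{closecover}
Suppose that $|W|=s+o(n)$, and that all but $o(n^k)$ of the $k$-sets meeting both $W$ and its complement are edges. If $p=1$, suppose also that $\delta>1/2$. Then \eqref{goal} holds with $\theta=1$ for large $n$.
\end{lm}

\begin{proof}
We may assume that $|W|=s+1$. Apart from $o(n)$ \emph{bad} vertices, every vertex lies in only $o(n^{k-1})$ of the missing sets just mentioned. Let $W'$ consist of the vertices of $W$ that are not bad, and let $j=s+1-|W'|=o(n)$.

Suppose that $H-W'$ has a matching $M$ of size $j$. If $p=1$, we first extend $M$ to cover the bad vertices. The proportion of $(k-1)$-sets with at least two vertices in $W'$ is below $1/2$. So each bad vertex lies in $\Omega(n^{k-1})$ edges with at most one vertex in $W'$. Choose such edges greedily. Whenever a chosen edge avoids $W'$, add a further disjoint edge with exactly two vertices in $W'$. This keeps $|M|=j+|V(M)\cap W'|=o(n)$.

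Let $t=|W'\setminus V(M)|$. Whether $p=1$ or $p<1$, at least $(k-1)t$ uncovered vertices outside $W'$ are not bad. The partite form of Theorem \ref{dh} supplies $t$ further disjoint edges. This gives $s+1$ edges in all, a contradiction.

Thus $j\ge1$ and $\nu(H-W')\le j-1$. By Theorem \ref{bde}, $H-W'$ has at least $\binom{n-s}k$ non-edges, and one of its vertices lies in at least $\binom{n-s-1}{k-1}$ non-edges.
\end{proof}

\begin{lm}\label{closeclique}
If $p^k\ge\rho^*$ and $H$ differs from a copy of $D^k_{n,s}$ in $o(n^k)$ edges, then \eqref{goal} holds for large $n$.
\end{lm}

\begin{proof}
Let $U$ be the set on which the clique is complete. Put $q=|U|=k(s+1)-1$, $N=\binom q{k-1}$ and $\beta=k(1/p-1)$. We have $\rho^*/p^k=\psi(\beta)$, where
\[
\psi(u)=(1+u/k)^k-(1+(u-1)/k)^k .
\]
This function is increasing and convex on $[0,\infty)$, and $\psi(1/2)\ge1$. So $\beta\le1/2$. Since $k$ is large, each of $\psi(0)$, $\psi'(0)$ and $\delta^*$ is at least $0.62$. In particular $\psi(\beta)\ge0.62(1+\beta)$.

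Let $Q_0$ consist of the vertices of $U$ whose degree in $H[U]$ is at least $(1-\frac1{2k})\binom{q-1}{k-1}$. Form $Q$ by adding every vertex whose link contains at least $0.01N$ subsets of $Q_0$. Both $U\setminus Q_0$ and $Q\setminus Q_0$ have size $o(n)$. Put $g=q-|Q|=o(n)$ and $P=V(H)\setminus Q$. Then $|P|\ge g+1$ and $k|P|/q\to\beta$.

\medskip
\textbf{Claim.} \emph{Every matching covers at most $g$ vertices of $P$. In particular $g\ge0$.}

Otherwise some matching with $o(n)$ edges covers more. Extend it greedily to cover $Q\setminus Q_0$. By Theorem \ref{dh}, extend it further to cover all but at most $k-1$ vertices of $Q_0$. Since $|Q|+g+1=k(s+1)$, the result has at least $s+1$ edges. This proves the claim.

\medskip
If $g=0$, then $P$ consists of isolated vertices and we take $\theta=0$. Let $g\ge1$. We count edges according to the number $i$ of their vertices in $P$.

There are at most $\binom qk-(1-o(1))gN$ edges with $i=0$.

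Each vertex of $P$ lies in at most $(0.01+o(1))N$ edges with $i=1$. By the claim and Theorem \ref{hls}, at most $g$ vertices of $P$ lie in more than $g\binom q{k-2}$ of them. So there are at most $(0.01+\beta+o(1))gN$ such edges.

For $2\le i\le\min\{k,|P|\}$, the edges of type $i$ have matching number at most $g/i$. Average over all matchings of $\lfloor|P|/i\rfloor$ sets of this type. This bounds the number of these edges by
\[
\frac{g/i}{\lfloor|P|/i\rfloor}\binom{|P|}i\binom q{k-i}\le\Big(\frac{\beta^{i-1}}{i!}+o(1)\Big)gN .
\]
Since $\sum_{i\ge2}2^{1-i}/i!<0.298$, we conclude that
\begin{equation}\label{edges}
e(H)\le e(D^k_{n,s})-(0.69-\beta)gN .
\end{equation}

Next we show that $\delta(H)\le1.02\,gN'$, where $N'=\binom{n-2}{k-2}$. Fix a set $I$ of $g+1$ vertices of $P$. Take a maximal collection of disjoint pairs in $I$ with codegree greater than $0.01N'$. Suppose that it leaves $t$ vertices uncovered. If $\delta(H)>1.02\,gN'$, each of these vertices lies in more than $(t-1)N'$ edges containing no other vertex of $I$. Theorem \ref{hls} covers them by disjoint edges, and the pairs can then be extended greedily. This contradicts the claim.

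Take $\theta=\delta(H)/\delta(H^k_{n,s})$. Then $\theta\le1.03\,gk/(0.62q)=o(1)$, and
\[
\theta\big(e(D^k_{n,s})-e(H^k_{n,s})\big)\le1.03\Big(\frac1{0.62}-1-\beta+o(1)\Big)gN\le(0.64-\beta)gN .
\]
Together with \eqref{edges}, this proves \eqref{goal}.
\end{proof}

\section{Non-close case}

We first recall the approximate cover lemma (see \cite[Lemma 3.2]{CLZ}).

\begin{lm}\label{cover}
Every $n$-vertex $k$-graph $H$ has nonnegative vertex weights with total at most $\nu(H)+o(n)$ such that all but $o(n^k)$ edges have weight at least $1$.
\end{lm}

This follows from the weak regularity lemma. A fractional matching of the reduced $k$-graph yields a matching of $H$ of nearly the same relative size. So one may give each vertex the weight of its cluster in a minimum fractional cover of the reduced $k$-graph.

A $k$-graph is \emph{$(i,\eta)$-closed} if for all distinct vertices $u,v$ there are at least $\eta n^{ik-1}$ sets $S$ of size $ik-1$ such that $S\cup\{u\}$ and $S\cup\{v\}$ both induce $k$-graphs with perfect matchings.

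\begin{lm}[Lo and Markstr\"om \cite{LoM}]\label{absorb}
For all $k,i$ and $\eta,\alpha>0$ there is $\beta\in(0,\alpha]$ such that the following holds for large $n$. Every $(i,\eta)$-closed $k$-graph $H$ on $n$ vertices has a vertex set $A$ with $k\mid|A|$ and $|A|\le\alpha n$, such that $H[A\cup S]$ has a perfect matching whenever $S\cap A=\emptyset$, $k\mid|S|$ and $|S|\le\beta n$.
\end{lm}

\begin{lm}\label{closed}
If $\delta+\rho>1$ in \eqref{seq}, then $H$ is $(i,\eta)$-closed for some fixed $i$ and $\eta>0$ and all large $n$.
\end{lm}

\begin{proof}
Let $4\varepsilon=\delta+\rho-1$. Join two vertices in a graph $\Gamma$ if their links have at least $\varepsilon\binom n{k-1}$ common members.

Split $V(H)$ into two nonempty parts, of sizes $an$ and $(1-a)n$. For a random $(k-1)$-set, let $\pi_1$ and $\pi_2$ be the proportions of the two parts that extend it to an edge. Then
\[
\E[\pi_1\pi_2]\ge\E[(1-a)\pi_1+a\pi_2]+\E[a\pi_1+(1-a)\pi_2]-1\ge\delta+\rho-1-o(1).
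\]
So every cut of $\Gamma$ has density at least $2\varepsilon$.

Let $A_0=\{u\}$. Obtain $A_{h+1}$ from $A_h$ by adding all vertices with at least $\varepsilon|A_h|$ neighbors in $A_h$. Each step adds at least an $\varepsilon$-fraction of the remaining vertices. So for some $i=i(\varepsilon)$, every vertex $v$ has at least $\varepsilon n$ neighbors in $A_{i-1}$. Hence for each $v\ne u$ there is $h\le i$ such that $\Gamma$ has $\Omega(n^{h-1})$ paths of length $h$ from $u$ to $v$.

Take the interior of such a path, disjoint common link members for its $h$ edges, and $i-h$ further disjoint edges of $H$. This produces $\Omega(n^{ik-1})$ sets $S$ of the required kind.
\end{proof}

\begin{lm}\label{law}
Assume \eqref{seq}, and suppose that $p<1$ or $\delta+\rho>1$. Along a subsequence there are sets $U$ of size $(p+o(1))n$ and weights $\omega:V(H)\to[0,k]$, vanishing outside $U$, with the following properties.
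\begin{enumerate}
\item[(i)] All but $o(n^k)$ edges have weight at least $k$.
\item[(ii)] The weight of a random vertex of $U$ converges in law to some $Y$ with $\E Y\le1$.
\item[(iii)] With $x_j$ defined from $Y$ as in Lemma \ref{short},
\[
\rho\le\sum_{j=0}^k\binom kjp^{k-j}(1-p)^jx_j,\qquad\delta\le\sum_{j=0}^{k-1}\binom{k-1}jp^{k-1-j}(1-p)^jx_{j+1}.
\]
\item[(iv)] If $p<1$, then among the $k$-sets with exactly $j$ vertices outside $U$, the proportion of edges is at most $x_j+o(1)$.
\end{enumerate}
\end{lm}

\begin{proof}
First let $p<1$. Take weights $\omega_0$ from Lemma \ref{cover}. Let $U$ consist of the $ks+o(n)$ heaviest vertices, with $|U|>k\sum_v\omega_0(v)$. The least weight $m$ in $U$ is below $1/k$. Put
\[
\omega=k\min\Big\{1,\frac{(\omega_0-m)_+}{1-km}\Big\}.
\]
This vanishes outside $U$, has mean at most $1$ on $U$, and satisfies (i). Compactness gives (ii). The events defining $x_j$ are closed, so (i) and (ii) give (iv). Summing (iv) over $j$ bounds $\rho$. Averaging the degrees of the vertices outside $U$ bounds $\delta$.

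Now let $p=1$, and fix a small $\alpha>0$. Lemmas \ref{closed} and \ref{absorb} give $A$ and $\beta$. Every matching of $H-A$ leaves more than $\beta n$ vertices uncovered, since otherwise $\nu(H)=\lfloor n/k\rfloor>s$. So the first part applies to $H-A$, with $1-\beta$ in place of $p$. Deleting $A$ changes the edge density and the degree densities by $O(\alpha)$. Give $A$ weight zero, and let $\alpha\to0$ along a diagonal subsequence on which the laws converge. Each $x_j$ is upper semicontinuous in the law, so (i)--(iii) follow.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{stab}}

\noindent\textbf{Proof of Theorem \ref{main}.} Suppose that there are arbitrarily large counterexamples. By Theorem \ref{bde}, we may assume \eqref{seq}. Put $m(\theta)=(1-\theta)p^k+\theta\rho^*$. Since \eqref{goal} fails for every $\theta$, one of the following holds.
\begin{enumerate}
\item[(A)] $\delta\ge\delta^*$.
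\item[(B)] $\delta\le\delta^*$, and $\rho\ge m(\theta)$ for every $\theta\in[\delta/\delta^*,1]$.
\end{enumerate}

If $p=\rho=1$, then Lemma \ref{closeclique} applies, a contradiction. If $p=1$ and $\rho<1$, then $\delta+\rho>1$. Indeed, in case (A) we have $\rho\ge\delta>1/2$, and in case (B) we have $0<1-\rho\le\delta/c_k$. So Lemma \ref{law} applies. Let $\theta=x_1/x_1^*$. By Lemmas \ref{short} and \ref{law}(iii),
\[
\theta\le1,\qquad\delta\le\theta\delta^*,\qquad\rho\le m(\theta).
\]

In case (A) we get $\theta=1$, so $Y$ has the law of $Y^*$. In case (B) we get $\rho=m(\theta)$. This forces equality in the bound on $x_0$, that is, $x_1=c_k(1-x_0)$. By Theorem \ref{tail}, either $Y$ has the law of $Y^*$, or $x_1=0$ and $x_0=1$. In the latter event $\rho=p^k\ge m(1)=\rho^*$, and $H$ differs from a clique in $o(n^k)$ edges. This contradicts Lemma \ref{closeclique}.

So $Y$ has the law of $Y^*$. The set $W=\{v:\omega(v)\ge1\}$ has size $s+o(n)$, and all but $o(n^k)$ edges meet it. We claim that all but $o(n^k)$ of the $k$-sets meeting both $W$ and its complement are edges. In case (A) this follows by summing the degrees outside $W$. In case (B) it follows from $\rho=\rho^*$.

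Finally, if $p=1$, then $\delta\ge\delta^*>1/2$. In case (B) this holds because $m$ is strictly decreasing and $m(1)=\rho\ge m(\delta/\delta^*)$. So Lemma \ref{closecover} applies, a contradiction.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{stab}.} Take a sequence of counterexamples with $n\to\infty$ and $ks/n\to p$. If $p=0$ or $p=1$, then $\theta=0$ works with any copy of the clique. Otherwise apply Lemma \ref{law}. Change $U$ by $o(n)$ vertices so that $|U|=k(s+1)-1$, and let $D$ be the clique on $U$. For a cover whose $s$-set lies in $U$, the proportions in Lemma \ref{law}(iv) are $x_j^*+o(1)$. So Lemma \ref{short} gives both inequalities with $\theta=x_1/x_1^*$, a contradiction.\qed

\end{document}
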